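\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}

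\begin{document}

\title{Tensor products and nonsolvable base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be an arbitrary extension of number fields of degree $d$. We prove that weak base change for $\GL_2$ along $E/F$ is a consequence of the tensor product transfer from $\GL_2\times\GL_d$ to $\GL_{2d}$. Nothing is assumed about the Galois closure of $E/F$. The main step is a converse theorem that deduces automorphy over $E$ from functional equations of triple product $L$-functions over $F$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a number field. Langlands functoriality for general linear groups over $F$ involves two rather different kinds of $L$-maps. Those of the first kind come from algebraic representations of the dual group, and the basic example is the tensor product. They are studied by means of $L$-functions and converse theorems. In this way the tensor product transfer was established for $\GL_2\times\GL_2$ \cite{R} and $\GL_2\times\GL_3$ \cite{KS}, and \cite{GGHL} proposes a route to the general case through Poisson summation.

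Those of the second kind come from the Galois group, and the basic example is base change along an extension $E/F$. For arbitrary cusp forms this is known for cyclic extensions \cite{L2,AC} and, on $\GL_2$, for cubic extensions \cite{JPSS1}. Holomorphic newforms over $\QQ$ can be lifted to any totally real field \cite{D1,D2,CNT}, but the proofs use Galois representations. Getz \cite{G} and Getz and Herman \cite{GH} proposed to treat nonsolvable extensions by a trace formula over $E$ that isolates the Galois invariant spectrum. This formula is then to be compared with a trace formula over $F$.

In this paper we show that for $\GL_2$ the second problem is contained in the first.

\subsection{The main theorem}

Write $\phi(\cdot)$ for the local Langlands parameter. We say that $\mathrm{T}(d)$ \textbf{holds over} $F$ if for all cuspidal automorphic representations $\pi$ of $\GL_2(\A_F)$ and $\Pi$ of $\GL_d(\A_F)$ there is an isobaric automorphic representation $\pi\boxtimes\Pi$ of $\GL_{2d}(\A_F)$ with parameter $\phi(\pi_v)\otimes\phi(\Pi_v)$ at every place $v$. We say that a representation of $\GL_2(\A_E)$ \textbf{lifts $\pi$ at} $v$ if its parameter at each place of $E$ above $v$ is the restriction of $\phi(\pi_v)$. Square integrability is always understood modulo the center and up to twist.

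\begin{thm}\label{thm-main}
Let $d\geq 2$, and assume that $\mathrm{T}(d)$ holds over $F$ and over its quadratic extensions. Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_F)$ and let $E/F$ be any extension of degree $d$. There is an isobaric automorphic representation $\pi_E$ of $\GL_2(\A_E)$ that lifts $\pi$ at every place $v$ where $\pi_v$ is not square integrable.
\end{thm}

The quadratic extensions are needed only if $\pi$ is square integrable at a real place.

\subsection{The converse theorem}

Theorem \ref{thm-main} is deduced from a result in which $\pi$ is not assumed to be automorphic. Let $\pi=\otimes_v\pi_v$ be an irreducible admissible representation of $\GL_2(\A_F)$ with every $\pi_v$ unitary and generic, and with central character $\omega$ trivial on $F^\times$. For cuspidal automorphic representations $\Pi_1,\Pi_2$ of $\GL_d(\A_F)$ define $L(s,\pi\times\Pi_1\times\Pi_2)$ as an Euler product over all places, using the local parameters. As usual it is called \textbf{nice} if it and its dual extend to entire functions, bounded in vertical strips, such that
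$$
L(s,\pi\times\Pi_1\times\Pi_2)=\varepsilon(s,\pi\times\Pi_1\times\Pi_2)L(1-s,\pi^\vee\times\Pi_1^\vee\times\Pi_2^\vee).
$$
Let $S$ be a finite set of finite places and let $b>0$. The pair $(\Pi_1,\Pi_2)$ is \textbf{$(S,b)$-ramified} if for each $v\in S$ all slopes of $\phi(\Pi_{1v})\otimes\phi(\Pi_{2v})$ exceed $b$. Here the slopes are the breaks of the upper ramification filtration.

\begin{thm}\label{thm-conv}
Let $d\geq 2$, and assume that $\pi_v$ is not square integrable for any $v\notin S$. Assume that for some $b$ the function $L(s,\pi\times\Pi_1\times\Pi_2)$ is nice for all $(S,b)$-ramified pairs of cuspidal automorphic representations of $\GL_d(\A_F)$. Then for every extension $E/F$ of degree $d$ there is an isobaric automorphic representation of $\GL_2(\A_E)$ that lifts $\pi$ at all $v\notin S$.
\end{thm}

The field $E$ does not appear in the hypothesis. The classical converse theorem over $E$ would ask for the twists of $\pi$ by representations induced from Hecke characters of $E$. For nonsolvable $E/F$ these are not known to be automorphic in general, so the hypothesis does not apply to them.

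\subsection{Possible applications}

In \cite{GH} the representations considered are spherical at every place. For such $\pi$ the lift given by Theorem \ref{thm-main} is correct at all places. Thus the existence of the base changes sought there follows from $\mathrm{T}([E:F])$ over $F$ alone, with no comparison of trace formulas over different fields. More generally, a proof of the expected analytic properties of triple product $L$-functions would settle nonsolvable base change for $\GL_2$ in its weak form.

By Brauer's theorem an Artin representation is an integral combination of representations induced from characters. Applying Theorem \ref{thm-main} to the fields that occur gives the following corollary.

\begin{cor}
Assume that $\mathrm{T}(d)$ holds for all $d$ over all number fields. For every cuspidal $\pi$ on $\GL_2(\A_F)$ and every Artin representation $\varrho$ of $\Gal(\overline F/F)$, the partial $L$-function of $\pi\otimes\varrho$ is meromorphic in the plane. \qed
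\end{cor}

We should be plain about what is not proved. The published cases of $\mathrm{T}(d)$ over a general number field are, to our knowledge, $d\leq 3$. Base change is already known in these degrees, so we obtain no new unconditional instance of it. We do not identify the lift at the square integrable places, and we do not treat descent.

\subsection{Outline}

At almost every place $\pi_v$ is induced from a pair of characters. Their products over all places are quasi-characters $\chi_1,\chi_2$ of the ideles, which in general are not automorphic. If they were, we could integrate two automorphic kernels on $\GL_d$ against the two mirabolic Eisenstein series attached to $\chi_1$ and $\chi_2$. The unfolded form of this integral makes sense regardless. It can be formed before or after a Fourier transform, which gives two distributions $I^+$ and $I^-$ on a space $\XX$ of two matrices and two vectors. The functional equations say that $I^+=I^-$ on suitable test functions.

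After fixing notation in \S\ref{sec-not}, we describe $\XX$ in \S\ref{sec-X}. Its Schwartz space carries two Weil representations of $\SL_2$. For both of them, $I^+$ is visibly invariant under rational upper unipotent matrices and $I^-$ under lower ones. The two copies of $\SL_2$ act as they do in the loop group $\SL_2(F[z,z^{-1}])$, which has $\SL_2(E)$ as a quotient for every $E$. This is how the field $E$ enters.

In \S\ref{sec-test} we construct test functions to which the identity $I^+=I^-$ can be applied many times in succession. The identity itself is proved in \S\ref{sec-tf}. In \S\ref{sec-constr} we deduce that $I^+$ is a sum of Whittaker expansions over \'etale algebras of degree $d$, and that the term belonging to $E$ is a nonzero automorphic form.

Several of our tools are borrowed. The invariants of $\XX$ are those of Jacquet and Rallis \cite{JR}, and Weil representations were used on their space by Zhang \cite{Z} and Beuzart-Plessis \cite{BP}. The rank one perturbations of \S\ref{ssec-coef} appear in \cite{AGRS}. Localized vectors are used as in \cite{Ro,NV}, high ramification as in \cite{CKPSS}, and the final patching argument is that of \cite{BR}. That a loop group should act was suggested by the relation between Coulomb branches of affine quivers and instantons \cite{BFN}, which plays no role in the proofs.

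\section{Notation and Haar measures}\label{sec-not}

Until \S\ref{ssec-proof} we keep the assumptions of Theorem \ref{thm-conv} and fix $E$. Write $\A=\A_F$. For a finite set of places $T$ we have $\A=F_T\times\A^T$. Let $\psi$ be a nontrivial character of $F\backslash\A$. Additive measures are self-dual with respect to $\psi$. All other adelic Haar measures are products of local ones that give volume one to the integral points at almost all places.

Let $G=\GL_d$. Let $N\leq G$ be the group of upper unipotent matrices, with Lie algebra $\mathfrak n$, and put $[N]=N(F)\backslash N(\A)$. Let $\mathfrak b$ be the space of upper triangular matrices, $\ww_d$ the antidiagonal permutation matrix, and $J$ the matrix with ones just below the diagonal and zeros elsewhere. Put
$$
\psi_N(n)=\psi(\tr J(n-1)),\qquad e=(1,0,\dots,0)^t,\qquad e'=(0,\dots,0,1).
$$
Thus $ne=e$ and $e'n=e'$ for $n\in N$.

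For $v\notin S$ the representation $\pi_v$ is an irreducible principal series. Write $\phi(\pi_v)=\chi_{1v}\oplus\chi_{2v}$; the exponents of the $\chi_{iv}$ lie in $(-\frac12,\frac12)$. For $v\in S$ put $\chi_{1v}=\omega_v$ and $\chi_{2v}=1$. Then $\chi_i=\prod_v\chi_{iv}$ is a quasi-character of $\A^\times$, and $\chi_1\chi_2=\omega$.

After increasing $b$ we have, for every $(S,b)$-ramified pair and every $v$,
\begin{align}\label{stable}
L(s,\pi_v\times\Pi_{1v}\times\Pi_{2v})=\prod_{i=1}^2L(s,\chi_{iv}\Pi_{1v}\times\Pi_{2v}),
\end{align}
and likewise for $\varepsilon$-factors. For $v\notin S$ this is clear. For $v\in S$ all the $L$-factors are $1$, and we use the following theorem of Deligne and Henniart \cite[Th\'eor\`eme 4.6]{DH}. If $V$ is a virtual representation of dimension zero, and the smallest slope of $W$ is more than twice the largest slope of $V$, then $\varepsilon(V\otimes W)$ is a value of $\det V$. We apply it to $V=\phi(\pi_v)-\chi_{1v}-\chi_{2v}$, whose determinant is trivial.

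We also recall the local Rankin--Selberg integrals. Fix a place and omit it from notation. Let $\Pi_1,\Pi_2$ be generic, let $W_1\in\mathcal W(\Pi_1,\psi)$ and $W_2\in\mathcal W(\Pi_2,\psi^{-1})$, let $\chi$ be a quasi-character, and let $\Phi$ be a Schwartz function of a row vector. Put
\begin{align*}
\Psi^+(s)&=\int_{N\backslash G}W_1(x)W_2(x)\Phi(e'x)\chi(\det x)|\det x|^{s}dx,\\
\Psi^-(s)&=\int_{N\backslash G}W_1(x)W_2(x)\widehat\Phi(x^{-1}e)\chi(\det x)|\det x|^{s-1}dx.
\end{align*}
These converge in a right and a left half plane respectively, and
\begin{align}\label{local-fe}
\frac{\Psi^-(s)}{L(1-s,(\chi\Pi_1)^\vee\times\Pi_2^\vee)}
=\omega_{\Pi_2}(-1)^{d-1}\varepsilon(s,\chi\Pi_1\times\Pi_2,\psi)\frac{\Psi^+(s)}{L(s,\chi\Pi_1\times\Pi_2)}.
\end{align}
The two quotients are entire, are nonzero for suitable data, and equal $1$ for unramified data. In the archimedean case $\Psi^+$ is bounded at infinity in vertical strips. For all this see \cite{JPSS2,J,JS}.

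\section{The space $\XX$}\label{sec-X}

\subsection{Invariants}

Let $\XX$ be the variety of quadruples $\bx=(A,B,u,w)$, where $A,B\in G$, $u$ is a column vector and $w$ is a row vector. The group $H=G\times G$ acts by
$$
\bx\cdot(x,y)=(y^{-1}Ax,\ y^{-1}Bx,\ y^{-1}u,\ wx).
$$
Put $X=A^{-1}B$ and $Y=BA^{-1}$. The polynomial $P_\bx(z)=\det(z-X)$ and the functions
$$
m_k=wX^kA^{-1}u=wA^{-1}Y^ku\qquad(k\in\ZZ)
$$
are $H$-invariant. In particular $m_0=wA^{-1}u$ and $m_{-1}=wB^{-1}u$. Let
$$
m=(m_{-1},m_0,\dots,m_{2d-2}).
$$
Let $\BB$ be the variety of tuples $\mu=(\mu_{-1},\dots,\mu_{2d-2})$ for which the matrices $M_0=(\mu_{i+j})$ and $M_{-1}=(\mu_{i+j-1})$, $0\leq i,j<d$, are invertible. Put $\XX^\reg=m^{-1}(\BB)$, and call its points \textbf{regular}. Let $\Delta_1$ be the determinant with rows $wX^i$ and $\Delta_2$ the determinant with columns $Y^ju$, where $0\leq i,j<d$. The element $(x,y)$ multiplies $\Delta_1$ by $\det x$ and $\Delta_2$ by $\det y^{-1}$.

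\begin{lem}\label{lem-sec}
Put $\iota(\mu)=(M_0^{-1},M_{-1}^{-1},e,e^t)$. Then $m(\iota(\mu))=\mu$ and $\Delta_1(\iota(\mu))=\Delta_2(\iota(\mu))=1$. The map $(\mu,h)\mapsto\iota(\mu)h$ is an isomorphism $\BB\times H\to\XX^\reg$.
\end{lem}

\begin{proof}
At $\iota(\mu)$ we have $Y=M_{-1}^{-1}M_0=X^t$. Each column of $M_0$ but the last is the next column of $M_{-1}$, so $e,Ye,\dots,Y^{d-1}e$ is the standard basis. This gives the first assertions. For any $\bx$ let $R$ and $R'$ be the matrices defining $\Delta_1$ and $\Delta_2$. Then $RA^{-1}R'=M_0$ and $RB^{-1}R'=M_{-1}$. If $\bx$ is regular, it follows that $(R^{-1},R')$ is the unique element of $H$ carrying $\bx$ to $\iota(m(\bx))$.
\end{proof}

We write $P_\mu=P_{\iota(\mu)}$. Suppose that $P=P_\bx$ is separable over a field $k$. Let $L=k[z]/(P)$ and let $t\in L^\times$ be the class of $z$. The column vectors form a free $L$-module of rank one, with $t$ acting by $Y$. Identify this module with $L$, and identify the row vectors with $L$ so that $wA^{-1}u=\tr_{L/k}(uw)$. Then $X$ acts on row vectors by $t$, and
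\begin{align}\label{moments}
m_j=\tr_{L/k}(\alpha t^j),\qquad \alpha=uw.
\end{align}
The point is regular if and only if $\alpha\in L^\times$. Thus \eqref{moments} identifies $L^\times$ with $\{\mu\in\BB(k):P_\mu=P\}$.

\subsection{Weil representations}\label{ssec-weil}

Over a local field, or over $\A$ or $\A^T$, let $\Sch$ be the space of smooth functions on $\XX$ that are compactly supported in $(A,B)$ and Schwartz in $(u,w)$, with its usual topology. Put
$$
\widehat f(A,B,u',w')=\int f(A,B,u,w)\psi(w'u+wu')\,du\,dw.
$$
Write $n^+(c)=\left(\begin{smallmatrix}1&c\\&1\end{smallmatrix}\right)$, $n^-(c)=\left(\begin{smallmatrix}1&\\c&1\end{smallmatrix}\right)$ and $\ww=\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right)=n^+(1)n^-(-1)n^+(1)$.

For fixed $(A,B)$ the function $m_k$ is a split quadratic form in $(u,w)$. Let $\rho_k$ be the associated Weil representation of $\SL_2$ on $\Sch$. With $C=AX^{-k}$ it is given by
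\begin{align}\label{weil}
\begin{split}
\rho_k(n^+(c))f&=\psi(c\,wC^{-1}u)f,\\
(\rho_k(n^-(c))f)^\wedge&=\psi(-c\,w'Cu')\widehat f,\\
\rho_k(\ww)f(A,B,u,w)&=|\det C|^{-1}\widehat f(A,B,C^{-1}u,wC^{-1}).
\end{split}
\end{align}
It commutes with $H$ and with multiplication by functions of $(A,B)$. Note that $C=A$ for $k=0$ and $C=B$ for $k=-1$.

The operator $\tau=\rho_{-1}(\ww)\rho_0(\ww)^{-1}$ is a change of variables:
\begin{align}\label{tau}
\tau f(A,B,u,w)=|\det X|^{-1}f(A,B,Y^{-1}u,wX^{-1}).
\end{align}
This substitution turns $m_k$ into $m_{k-2}$, so $\tau\rho_k(g)=\rho_{k-2}(g)\tau$. Write $\tau$ as a product of six operators $\rho_k(n^\pm(c))$ with $k\in\{0,-1\}$ and $c=\pm1$. Repeating this word gives operators $g_1,\dots,g_r$ of the same form, where $r=6(d-1)$, such that
\begin{align}\label{word}
\tau^j=g_{6j}\cdots g_1\qquad(0\leq j\leq d-1).
\end{align}

Finally suppose that $P_\bx$ is separable, and use the coordinates of \eqref{moments}. Let $\rho_L$ be the Weil representation of $\SL_2(L)$ attached to the form $uw$ and the character $\psi\circ\tr$. Then
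\begin{align}\label{loop}
\rho_k(n^+(c))=\rho_L(n^+(ct^k)),\qquad \rho_k(n^-(c))=\rho_L(n^-(ct^{-k})).
\end{align}

\section{Test functions}\label{sec-test}

In this section $F$ is a nonarchimedean local field of characteristic zero. Let $\OO$ be its ring of integers, $\varpi$ a uniformizer and $q$ the order of the residue field, and let $\psi$ have conductor $\OO$. The letter $\ell$ denotes a large integer, and $\lambda=\varpi^{-\ell}$. Implied constants do not depend on $\ell$.

\subsection{Localized families}

Write a cotangent vector to $\XX$ as $\bx^*=(A^*,B^*,u^*,w^*)$. It pairs with a tangent vector $\delta$ by
$$
\langle\bx^*,\delta\rangle=\tr A^*\delta_A+\tr B^*\delta_B+u^*\delta_u+\delta_ww^*.
$$
For $\bp=(\bx,\bx^*)\in T^*\XX$ put
$$
Z_1=A^*A,\qquad Z_1'=AA^*,\qquad Z_2=-B^*B,\qquad Z_2'=-BB^*.
$$
The covector is conormal to the $H$-orbit exactly when
\begin{align}\label{conormal}
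Z_2=Z_1+w^*w,\qquad Z_2'=Z_1'+uu^*.
\end{align}
Let $\MM$ be the variety of conormal vectors at regular points. By Lemma \ref{lem-sec} it is a vector bundle over $\XX^\reg$, so it is smooth and irreducible. It contains the covectors
\begin{align}\label{examples}
-d(\tr X)+a_0\,dm_0+a_1\,dm_{-1},
\end{align}
for which
$$
Z_1=X-a_0A^{-1}uw,\qquad Z_2=X+a_1B^{-1}uw,\qquad w^*=a_0A^{-1}u+a_1B^{-1}u.
$$

Let $\MM^\circ\subseteq\MM$ be the open set where $w^*$ is cyclic for $Z_1$ and where
\begin{align}\label{hankel}
\det(wZ_1^{i+j}A^{-1}u)_{0\leq i,j<k}\neq0,\qquad \det(wZ_2^{i+j}B^{-1}u)_{0\leq i,j<k}\neq0
\end{align}
for $1\leq k\leq d$. Each of these conditions holds at some covector \eqref{examples}, with $(a_0,a_1)=(0,1)$ or $(0,0)$. Hence $\MM^\circ$ is nonempty. On $\MM^\circ$ the vector $w$ is cyclic for $Z_1$, and $u$ is cyclic for $Z_1'$.

A sequence of functions $f=f_\ell\in\Sch$ is \textbf{localized at} $\bp=(\bx_0,\bx^*)$ if there is a constant $C$ such that, for large $\ell$, the function $f^\flat(A,B,u,w)=f(A,B,\lambda u,\lambda w)$ has the following properties:
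\begin{enumerate}
\item It is supported where $\|\bx-\bx_0\|\leq C|\lambda|^{-1}$.
\item One has $f^\flat(\bx+\delta)=\psi(\lambda^2\langle\bx^*,\delta\rangle)f^\flat(\bx)$ for $\|\delta\|\leq C^{-1}|\lambda|^{-1}$.
\end{enumerate}
Cutting the support into small balls writes such an $f$ as a finite sum of products
\begin{align}\label{product}
f_1(A)f_2(B)\Phi_1(w)\Phi_2(u),
\end{align}
each of which satisfies (1) and (2) with the same $C$. For an integer $\nu\geq0$ independent of $\ell$ we then have
\begin{align}\label{type}
f_1(g(1+R))=\psi(\lambda^2\tr Z_1R)f_1(g),\qquad f_2(g(1+R))=\psi(-\lambda^2\tr Z_2R)f_2(g)
\end{align}
for all $R$ in $\Lambda=\lambda^{-1}\varpi^\nu M_d(\OO)$.

By \textbf{scaling} $\bp$ by $a\in F^\times$ we mean multiplying $u,w,u^*,w^*$ by $a$ and $A^*,B^*$ by $a^2$.

\begin{lem}\label{lem-transport}
For $0\leq i\leq r$ there is an automorphism $\kappa_i$ of $T^*\XX$ such that $g_i\cdots g_1f$ is localized at $\kappa_i(\bp)$ whenever $f$ is localized at $\bp$. It fixes $A$ and $B$, commutes with $H$ and with scaling, and induces a birational automorphism of $\MM$.
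\end{lem}

\begin{proof}
It suffices to treat $\rho_k(n^+(c))$ and $\rho_k(\ww)$. The first multiplies $f^\flat$ by $\psi(\lambda^2cm_k)$. By Taylor's formula this replaces $\bx^*$ by $\bx^*+c\,dm_k$, at the cost of a larger constant in (2).

The second is a composite of two operations, apart from the factor $|\det AX^{-k}|^{-1}$, which is constant on the support. The Fourier transform $\widehat f$ is localized at the point with $(u',w')=(-w^*,-u^*)$, where the covectors dual to $u'$ and $w'$ are $w$ and $u$, and $A,B,A^*,B^*$ are unchanged. The substitution in \eqref{weil} then moves this point by its cotangent lift, again by Taylor's formula.

Both resulting automorphisms commute with $H$ and with scaling, and preserve the locus \eqref{conormal}. The variety $\MM$ is open in this locus and irreducible, so it remains to see that it meets its image. This is clear in the first case. In the second, the covector $dm_k$ at a regular point $(A,B,u,w)$ is sent to a covector at $(A,B,-u,-w)$.
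\end{proof}

Call $\bp\in\MM^\circ(F)$ \textbf{normalized} if $u=e$, $w=e'$ and $Z_1,Z_2,Z_1',Z_2'\in J+\mathfrak b(\OO)$. Call a matrix \textbf{elliptic} if its characteristic polynomial is irreducible.

\begin{lem}\label{lem-points}
Let $L$ be an \'etale $F$-algebra of degree $d$. There is a normalized point $\bp=(\bx,\bx^*)$ such that $F[z]/(P_\bx)\cong L$ and $\kappa_i(\bp)\in\MM^\circ$ for all $i$. If $L=F^d$, we may require in addition that $Z_j(\kappa_i(\bp))$ be elliptic for one prescribed pair $(i,j)$.
\end{lem}

\begin{proof}
The condition on $P_\bx$ defines a nonempty open subset of $\MM(F)$, by Krasner's lemma. Such a set is Zariski dense, so by Lemma \ref{lem-transport} it contains a point with all $\kappa_i(\bp)\in\MM^\circ$.

Suppose that $P$ is split. Fix $A,B$ with this polynomial and a cyclic vector $w$. As $u$ varies, the characteristic polynomials of $X-A^{-1}uw$ and of $X+B^{-1}uw$ each run over all monic polynomials of degree $d$. The point is regular when the polynomial is prime to $P$. By \eqref{examples}, the open set of points of $\MM(F)$ with $P_\bx$ split and separable and $Z_j$ elliptic is therefore nonempty. Apply $\kappa_i^{-1}$ to a Zariski general point of it.

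All these conditions are stable under $H(F)$ and under scaling. Using the cyclic vectors $w$ and $u$ we move $\bp$ so that $w=e'$, $u=e$ and $Z_1,Z_1'\in J+\mathfrak b$. By \eqref{conormal} we then have $Z_2,Z_2'\in J+\mathfrak b$. Now scale by $a$ and act by
$$
x=\mathrm{diag}(a^{1-2d},\dots,a^{-3},a^{-1}),\qquad y=\mathrm{diag}(a,a^3,\dots,a^{2d-1}).
$$
This restores $u$ and $w$, and multiplies the $(i,j)$ entry of each of the four matrices by $a^{2(j-i+1)}$. For small $a$ the point is normalized.
\end{proof}

\subsection{Whittaker functions}

\begin{lem}\label{lem-supp}
Let $W$ be a function on $G(F)$ such that $W(nx(1+R))=\psi_N(n)\psi(\lambda^2\tr ZR)W(x)$ for $n\in N(F)$ and $R\in\Lambda$. If $W(x)\neq0$, there is a matrix $\widetilde Z\in Z+\lambda^{-1}\varpi^{-\nu}M_d(\OO)$ with the following properties:
\begin{enumerate}
\item The matrix with rows $e'x(\lambda^2\widetilde Z)^{d-i}$, $1\leq i\leq d$, lies in $N(F)x$.
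\item The matrix with columns $(\lambda^2\widetilde Z)^{j-1}x^{-1}e$, $1\leq j\leq d$, lies in $x^{-1}N(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The two transformation laws must agree for $R\in\Lambda\cap x^{-1}\mathfrak nx$. Hence $\lambda^2Z-x^{-1}Jx$ lies in the annihilator of this group, which is $\lambda\varpi^{-\nu}M_d(\OO)+x^{-1}\mathfrak bx$. So $Q=\lambda^2x\widetilde Zx^{-1}$ lies in $J+\mathfrak b$ for some $\widetilde Z$ as stated. For such a $Q$, the matrix with rows $e'Q^{d-i}$ and the matrix with columns $Q^{j-1}e$ lie in $N(F)$.
\end{proof}

\begin{lem}\label{lem-local}
Let $f$ be localized at $\bp\in\MM^\circ(F)$. Fix a quasi-character $\chi$ and a number $b$. For large $\ell$, each product \eqref{product} has the following properties:
\begin{enumerate}
\item If $Z_j$ is elliptic then $f_j$ is cuspidal. That is, $\int_{U(F)}f_j(gn)dn=0$ for all $g$ and the unipotent radical $U$ of any proper parabolic subgroup.
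\item Let $W_1\in\mathcal W(\Pi_1,\psi)$ and $W_2\in\mathcal W(\Pi_2,\psi^{-1})$ transform on the right as $f_1$ and $f_2$ do in \eqref{type}. If the integral $\Psi^+$ formed from $W_1,W_2,\Phi_1,\chi$ is not identically zero, then all slopes of $\phi(\Pi_1)\otimes\phi(\Pi_2)$ exceed $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U=1+\mathfrak u$. The integral in (1) vanishes unless $\psi(\lambda^2\tr Z_jR)=1$ for all $R\in\mathfrak u\cap\Lambda$. In that case $Z_j$ is within $O(|\lambda|^{-1})$ of a proper parabolic subalgebra. This is impossible for large $\ell$, since the elliptic set is open.

For (2), note that $\Phi_1$ is supported on $\lambda w+O(1)$ and $\widehat\Phi_1$ on $-\lambda w^*+O(1)$. Both $w$ and $w^*$ are cyclic for $Z_1$. Take determinants in Lemma \ref{lem-supp}. We find that the integrand of $\Psi^+$ is supported where $|\det x|=c_1|\lambda|^{d^2}$, and that of $\Psi^-$ where $|\det x|^{-1}=c_2|\lambda|^{d^2}$. The constants $c_1,c_2$ depend only on $\bp$. By \eqref{local-fe}, the factor $\gamma(s,\chi\Pi_1\times\Pi_2,\psi)$ is a constant multiple of $q^{-(2\ell d^2+O(1))s}$.

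On the other hand, let $\phi$ be the representation of the Weil group underlying $\chi\otimes\phi(\Pi_1)\otimes\phi(\Pi_2)$. As $\mathrm{Re}(s)\to\infty$, its $\gamma$-factor is asymptotic to a nonzero multiple of $q^{-(\mathrm{Sw}(\phi)+d^2)s}$. Here the Swan conductor $\mathrm{Sw}(\phi)$ is the sum of the $d^2$ slopes. This sum is therefore $2\ell d^2+O(1)$.

By \eqref{type}, each $\Pi_j$ has a vector fixed by a principal congruence subgroup of level $2\ell+O(1)$. The depth of $\Pi_j$ equals the largest slope of $\phi(\Pi_j)$ \cite{ABPS}. Hence every slope of $\phi$ is at most $2\ell+O(1)$, and so every slope is also at least $2\ell-O(1)$. For large $\ell$ the twist by $\chi$ does not change these slopes.
\end{proof}

\subsection{A special family}\label{ssec-special}

Let $\bp$ be normalized, with base point $(A_0,B_0,e,e')$. Put $K_\ell=1+\lambda^{-1}M_d(\OO)$. For integral $Z$ the formula $\psi_Z(1+R)=\psi(\lambda^2\tr ZR)$ defines a character of $K_\ell$. Define functions supported on $K_\ell A_0K_\ell$ and $K_\ell B_0K_\ell$ by
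$$
f_1(k'A_0k)=\psi_{Z_1'}(k')\psi_{Z_1}(k),\qquad f_2(k'B_0k)=\psi_{Z_2'}(k')^{-1}\psi_{Z_2}(k)^{-1}.
$$
They are well defined because $Z_1'=A_0Z_1A_0^{-1}$ and $Z_2'=B_0Z_2B_0^{-1}$. Put
$$
\Phi_1(w)=\psi(\lambda ww^*)\one_{\lambda e'+\OO^d}(w),\qquad \Phi_2(u)=\psi(\lambda u^*u)\one_{\lambda e+\OO^d}(u).
$$
The product $f_\bp=f_1f_2\Phi_1\Phi_2$ is localized at $\bp$. Let
$$
x_0=\mathrm{diag}(\lambda^{2d-1},\dots,\lambda^3,\lambda),\qquad y_0=\mathrm{diag}(\lambda^{-1},\lambda^{-3},\dots,\lambda^{1-2d}).
$$

\begin{lem}\label{lem-kloos}
For large $\ell$ the function $f_1$ is supported in the open Bruhat cell, and
$$
\int_{N(F)^2}f_1(y_0^{-1}n^{-1}gn'x_0)\psi_N(nn'^{-1})\,dn\,dn'\neq0
$$
for some $g$ in that cell. The same holds for $f_2$ with $\psi_N^{-1}$ in place of $\psi_N$.
\end{lem}

\begin{proof}
The matrix with rows $e'Z_1^{d-i}$ and the matrix with columns $Z_1'^{\,j-1}e$ lie in $N(\OO)$. It follows that the lower left minors of $A_0^{-1}$ are, up to sign, the determinants \eqref{hankel}. So $A_0$ lies in the open cell. The Bruhat coordinates are continuous there. Hence for large $\ell$ the support of $f_1$ lies in the cell, and if $g$ and $ngn'$ both lie in the support then $n,n'\in N(\OO)$.

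Put $\theta(n)=\psi(\lambda^2\tr J(n-1))$. This character agrees with $\psi_{Z_1}$ and $\psi_{Z_1'}$ on $N(F)\cap K_\ell$. After conjugating the variables by $x_0$ and $y_0$, it suffices to show that
$$
\int_{N(\OO)^2}\int_{G(F)}f_1(ngn')\overline{f_1(g)}\,dg\ \theta(nn')^{-1}dn\,dn'\neq0.
$$
The function $g\mapsto f_1(ngn')$ transforms on the right under $K_\ell$ by $\psi_{n'Z_1n'^{-1}}$. So the inner integral vanishes unless $n'$ commutes with $Z_1$ modulo $\lambda^{-1}$. In that case $n'$ fixes the basis $e'Z_1^i$ of $\OO^d$ modulo $\lambda^{-1}$, and hence $n'\in K_\ell$. Similarly $n\in K_\ell$. For such $n,n'$ the integrand is $|f_1(g)|^2$. The proof for $f_2$ is the same.
\end{proof}

\section{The trace formula}\label{sec-tf}

\subsection{Two distributions}

We return to the number field $F$. For $f\in\Sch(\XX(\A))$ put
\begin{align*}
K_f(x,y;u,w)=\int_{[N]^4}\sum_{\gamma_1,\gamma_2\in G(F)}&f(y^{-1}n_1^{-1}\gamma_1n_1'x,\ y^{-1}n_2^{-1}\gamma_2n_2'x,\ u,\ w)\\
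&\times\psi_N(n_1n_1'^{-1}n_2^{-1}n_2')\,dn.
\end{align*}
Let $\chi(x,y)=\chi_1(\det x)\chi_2(\det y)^{-1}|\det xy^{-1}|^{1/2}$, a quasi-character of $H(\A)$. Define
\begin{align*}
I^+(f)&=\int_{(N(\A)\backslash G(\A))^2}K_f(x,y;y^{-1}e,e'x)\chi(x,y)\,dx\,dy,\\
I^-(f)&=\int_{(N(\A)\backslash G(\A))^2}K_{\widehat f}(x,y;x^{-1}e,e'y)\chi(x,y)|\det xy^{-1}|^{-1}dx\,dy.
\end{align*}

\begin{lem}\label{lem-conv}
The integrals over $x$ and $y$ converge absolutely and define continuous linear forms on $\Sch(\XX(\A))$.
\end{lem}

\begin{proof}
We treat $I^+$; for $I^-$ one exchanges the roles of $x$ and $y$. Let $t$ and $t'$ be the diagonal Iwasawa components of $x$ and $y$. For $i<d$ put $a_i=t_i/t_{i+1}$ and $a_i'=t'_{d-i}/t'_{d-i+1}$. Put $a_d=t_d$ and $a_d'=1/t_1'$. Then
$$
|\det xy^{-1}|=\prod_{i=1}^d|a_ia_i'|^i.
$$
For an idele $a$ let
$$
\|a\|=\prod_v\max(|a_v|,|a_v|^{-1})=|a|^{-1}\prod_v\max(1,|a_v|)^2.
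$$
The number of terms in the sum, the quasi-character $\chi$ and the modular characters are bounded by a fixed power of $\prod_i\|a_i\|\|a_i'\|$. Smoothness of $f$ in $A$, together with the integration over $n_1$ and $n_1'$, gives the usual decay of Whittaker functions in $a_i$ and $a_i'$ for $i<d$. The Schwartz condition gives decay in $a_d$ and $a_d'$. Thus the integrand is bounded by a continuous seminorm of $f$ times
\begin{align}\label{gauge}
\prod_{i=1}^d\Omega(a_i)\Omega(a_i')|a_ia_i'|^{-M}.
\end{align}
Here $M$ is fixed, and $\Omega$ is a function on $\A$ that is compactly supported at the finite places and decays at infinity faster than any prescribed power.

On the support of the integrand $|\det xy^{-1}|$ is bounded above and below. We may therefore multiply \eqref{gauge} by a large power of $|\det xy^{-1}|$. The result has finite integral, being a product of Tate integrals in their range of convergence.
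\end{proof}

The key property of these distributions is elementary. At the points where $f$ is evaluated in $I^+(f)$ we have
\begin{align}\label{rational}
m_0=e'\gamma_1^{-1}e\in F,\qquad m_{-1}=e'\gamma_2^{-1}e\in F.
\end{align}
At the points where $\widehat f$ is evaluated in $I^-(f)$ we have $w'Au'=e'\gamma_1e$ and $w'Bu'=e'\gamma_2e$, which also lie in $F$. Hence \eqref{weil} gives
\begin{align}\label{manifest}
I^\pm(\rho_k(n^\pm(c))f)=I^\pm(f)\qquad(c\in F,\ k\in\{0,-1\}).
\end{align}
Moreover, replacing $f$ by $\bx\mapsto f(\bx h)$ multiplies $I^+(f)$ by $\chi(h)^{-1}$.

\subsection{The identity}

For each pair $(i,j)$ with $0\leq i\leq r$ and $j\in\{1,2\}$ choose a finite place $v_{ij}\notin S$ that splits completely in $E$. We take these places distinct, and let $T$ be their union with $S$. Choose $\psi$ with conductor $\OO_v$ at each $v\in T$.

For $v\in T$ let $\bp_v$ be given by Lemma \ref{lem-points} with $L=E\otimes_FF_v$. At $v=v_{ij}$ we require that $Z_j(\kappa_i(\bp_v))$ be elliptic. Put
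$$
f_T=\otimes_{v\in T}f_{\bp_v},
$$
with $\ell$ large and henceforth fixed. Write $\Sch^T=\Sch(\XX(\A^T))$.

\begin{thm}\label{thm-tf}
Let $0\leq i\leq r$ and $f^T\in\Sch^T$. Then $I^+(f)=I^-(f)$ for $f=(g_i\cdots g_1f_T)\otimes f^T$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-transport}, at each $v\in T$ the function is localized at $\kappa_i(\bp_v)$. By linearity and continuity we may replace $f$ by a factorizable product $f_1f_2\Phi_1\Phi_2$, whose components at $T$ are as in \eqref{product}, and with $f_1,f_2$ finite on both sides under a maximal compact subgroup. By Lemma \ref{lem-local}(1), $f_j$ is cuspidal at $v_{ij}$.

Now $K_f=K_1(x,y)K_2(x,y)\Phi_1(w)\Phi_2(u)$, where $K_j$ is a double Whittaker coefficient of the kernel $\sum_\gamma f_j(y^{-1}\gamma x)$. This kernel is cuspidal. Hence for any real $\sigma_j$, and a suitable normalization of $ds_j$,
\begin{align}\label{spec}
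K_j(x,y)=\sum_{\Pi_j}\int_{\mathrm{Re}(s_j)=\sigma_j}J_{\Pi_j}(s_j;x,y)|\det xy^{-1}|^{s_j}ds_j,
\end{align}
where
$$
J_{\Pi_j}(s;x,y)=\sum_\varphi W_{\Pi_j(f_{j,s})\varphi}(x)\overline{W_\varphi(y)},\qquad f_{j,s}(g)=f_j(g^{-1})|\det g|^s.
$$
Here $\Pi_j$ runs over unitary cuspidal representations modulo twists by $|\det|^{it}$, and $\varphi$ over an orthonormal basis. The Whittaker functions are taken with respect to $\psi$ for $j=1$ and $\psi^{-1}$ for $j=2$.

The expansion \eqref{spec} and its derivatives converge absolutely, with a majorant of uniform moderate growth. This follows in the standard way on writing $f_j$ as a sum of convolutions and using the inequalities of Cauchy--Schwarz and Bessel. Thus the bound \eqref{gauge}, times $|\det xy^{-1}|^{\sigma_1+\sigma_2}$, holds with absolute values inside the spectral sums. Take $\sigma_2=0$, and take $\sigma_1=\sigma$ for $I^+$ and $\sigma_1=-\sigma$ for $I^-$, with $\sigma$ large. We may then integrate over $x$ and $y$ term by term, obtaining absolutely convergent expansions
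\begin{align}\label{spec2}
I^\pm(f)=\sum_{\Pi_1,\Pi_2}\int_{\mathrm{Re}(s_2)=0}\int_{\mathrm{Re}(s_1)=\pm\sigma}I^\pm_{\Pi_1,\Pi_2}(s_1,s_2)\,ds_1\,ds_2.
\end{align}
We compare these one pair at a time.

Put $s=\frac12+s_1+s_2$, and make the substitution $y\mapsto\ww_dy^{-t}$. Then $I^\pm_{\Pi_1,\Pi_2}$ is a finite sum of terms $h(s_1,s_2)\mathcal Z^\pm(s)$. The function $h$ is entire, decreases rapidly in vertical strips, and is the same for both signs. The function $\mathcal Z^\pm$ is the product over all places of two integrals $\Psi^\pm$ for the pair $(\Pi_{1v},\Pi_{2v})$. One is formed from $\Phi_1$ and $\chi_1$, and the other from $\Phi_2$ and $\chi_2$.

If the pair is not $(S,b)$-ramified, then $\mathcal Z^+=\mathcal Z^-=0$ by Lemma \ref{lem-local}(2) and \eqref{local-fe}. Otherwise \eqref{stable} and \eqref{local-fe} give
\begin{align*}
\mathcal Z^+(s)&=\mathcal E(s)L(s,\pi\times\Pi_1\times\Pi_2),\\
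\mathcal Z^-(s)&=\mathcal E(s)\varepsilon(s,\pi\times\Pi_1\times\Pi_2)L(1-s,\pi^\vee\times\Pi_1^\vee\times\Pi_2^\vee),
\end{align*}
since the signs in \eqref{local-fe} cancel. The function $\mathcal E$ is entire, and by Stirling's formula it grows at most exponentially in vertical strips. By hypothesis $\mathcal Z^+$ and $\mathcal Z^-$ thus continue to the same entire function. It is bounded on the two lines of integration, hence between them by the Phragm\'en--Lindel\"of principle. We finish by moving the contour in $s_1$.
\end{proof}

Define a distribution on $\XX(\A^T)$ by
$$
D(f)=I^+(f_T\otimes f)\qquad(f\in\Sch^T).
$$
Each $g_i$ preserves $I^+$ or $I^-$, by \eqref{manifest}. Applying Theorem \ref{thm-tf} before and after each letter of the word \eqref{word} yields the following corollary.

\begin{cor}\label{cor-tau}
For $0\leq j\leq d-1$ one has $D(f)=I^+(\tau^j(f_T\otimes f))=I^-(\tau^j(f_T\otimes f))$. \qed
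\end{cor}

\subsection{Nonvanishing}

\begin{prop}\label{prop-nonzero}
The distribution $D$ is not zero.
\end{prop}

\begin{proof}
We use product functions and the notation of the last proof, with $i=0$. Regard $x_0$ and $y_0$ as elements of $G(F_T)\leq G(\A)$.

First we choose the representations. By Lemma \ref{lem-kloos} only the open cell contributes to $K_1(x_0,y_0)$. So it is a constant multiple of
$$
\sum_a\int_{N(\A)^2}f_1(y_0^{-1}n^{-1}\ww_dan'x_0)\psi_N(nn'^{-1})\,dn\,dn',
$$
where $a$ runs over rational diagonal matrices and only finitely many terms are nonzero. By the same lemma and weak approximation, the factor at $T$ is nonzero for some $a$. Choose $f_1^T$ so that the remaining factor is nonzero for this $a$, and shrink its archimedean support until no other $a$ contributes. Then $K_1(x_0,y_0)\neq0$. By \eqref{spec} there is a cuspidal $\Pi_1$ for which the factor at $T$ of $J_{\Pi_1}(s;x_0,y_0)$ is a nonzero entire function of $s$. Choose $\Pi_2$ in the same way.

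Next consider the factor at $v\in T$ of $I^+_{\Pi_1,\Pi_2}$. Its integrand is
$$
J_{\Pi_{1v}}(s_1;x,y)J_{\Pi_{2v}}(s_2;x,y)\Phi_1(e'x)\Phi_2(y^{-1}e)\chi(x,y)|\det xy^{-1}|^{s_1+s_2}.
$$
Apply Lemma \ref{lem-supp} with $\nu=0$ to $J_{\Pi_{1v}}$ as a function of $x$, and to its complex conjugate as a function of $y$. Since $\bp_v$ is normalized, we find that the integrand is supported on $N x_0K_\ell\times N y_0K_\ell$. Under right translation of $x$ by $K_\ell$ it transforms by $\psi_{Z_1}\psi_{Z_2}^{-1}\psi_{w^*e'}$. Under right translation of $y$ it transforms by $\psi_{Z_1'}^{-1}\psi_{Z_2'}\psi_{eu^*}^{-1}$. Both characters are trivial by \eqref{conormal}. So the local integral is a positive multiple of the value of its integrand at $(x_0,y_0)$, and is nonzero for generic $(s_1,s_2)$.

We now choose the test functions outside $T$ afresh. At the archimedean places and the remaining ramified places, choose Whittaker and Schwartz functions for which the two integrals $\Psi^+$ are not identically zero. Fix a generic $(s_1,s_2)$ on the contour, and let $f_{1v}$ and $f_{2v}$ act there by the corresponding operators of rank one. Use unramified data elsewhere. Then $I^+_{\Pi_1,\Pi_2}(s_1,s_2)\neq0$.

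Suppose that $D=0$. We may convolve $f_1$ and $f_2$ with arbitrary spherical Hecke operators away from a finite set of places, twisting the first by $|\det|^\sigma$. The right side of \eqref{spec2} defines a finite measure on the compact space of pairs of unitary spherical representations away from that set. This measure annihilates the Hecke algebra, so it is zero by the Stone--Weierstrass theorem. By strong multiplicity one \cite{JS}, distinct $(\Pi_1,s_1,\Pi_2,s_2)$ give distinct points of this space. Hence every integrand in \eqref{spec2} vanishes, which is a contradiction.
\end{proof}

\section{The construction of $\pi_E$}\label{sec-constr}

\subsection{The geometric expansion}

For $-1\leq k\leq 2d-2$ let $\Omega_k\subset F_T$ be the image under $m_k$ of the support of $f_T$. Put $\Omega_T=\prod_k\Omega_k$. At $v\in T$ we have $\lambda^{-2}\mu=m(\bp_v)+O(|\lambda|^{-1})$ for all $\mu\in\Omega_T$, and $P_\mu$ is unchanged when $\mu$ is multiplied by a scalar. Since $\ell$ is large, $\Omega_T$ is therefore a compact subset of $\BB(F_T)$, and
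\begin{align}\label{local-alg}
F_T[z]/(P_\mu)\cong E_T:=E\otimes_FF_T\qquad(\mu\in\Omega_T).
\end{align}
For $\mu\in\BB(F)$ define the orbital integral
$$
O_\mu(f)=\int_{H(\A^T)}f(\iota(\mu)h)\chi(h)\,dh.
$$
By Lemma \ref{lem-sec}, $\chi(h)$ is the value at $\iota(\mu)h$ of the function
\begin{align}\label{weight}
\chi_1(\Delta_1)\chi_2(\Delta_2)|\Delta_1\Delta_2|^{1/2}.
\end{align}

\begin{prop}\label{prop-geom}
There is a function $c$ on $\BB(F)$, not identically zero and vanishing outside $\Omega_T$, such that
$$
D(f)=\sum_{\mu\in\BB(F)}c(\mu)O_\mu(f)
$$
for all compactly supported $f\in\Sch^T$. Moreover, there is a compact open subgroup $\mathfrak a\leq F_T$ such that $D$ is invariant under $\rho_k(n^\pm(a))$ for all $a\in F\cap\mathfrak a$ and $0\leq k<d$.
\end{prop}

\begin{proof}
Given $k$ with $-1\leq k\leq2d-2$, choose $j$ with $0\leq j\leq d-1$ and $k-2j\in\{0,-1\}$. For small $a\in F_T$ the operator $\rho_{k-2j}(n^\pm(a))$ fixes $\tau^jf_T$. If $a$ is also rational, then
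$$
\tau^j\big(f_T\otimes\rho_k(n^\pm(a))f\big)=\rho_{k-2j}(n^\pm(a))\,\tau^j(f_T\otimes f).
$$
The second assertion now follows from Corollary \ref{cor-tau} and \eqref{manifest}.

The set $\Sigma_k=F\cap\Omega_k$ is closed and discrete in $\A^T$. Suppose that $f$ vanishes on $m_k^{-1}(\Sigma_k)$. Then $f_T\otimes f$ vanishes wherever $m_k\in F$. By \eqref{tau}, the function $\tau^j(f_T\otimes f)$ vanishes wherever $m_{k-2j}\in F$. So $D(f)=0$, by Corollary \ref{cor-tau} and \eqref{rational}.

Let $\Sigma=\prod_k\Sigma_k\subset\BB(F)$. We claim that $D(f)=0$ if $f$ is compactly supported and vanishes on $m^{-1}(\Sigma)$. By a partition of unity we may work in a small neighborhood of a point $\bx$. If $m(\bx)\notin\Sigma$, such a neighborhood misses some $m_k^{-1}(\Sigma_k)$. If $m(\bx)=\mu\in\Sigma$, we may assume that on the neighborhood $f$ depends only on the archimedean component, and that $\mu_k$ is the only value in $\Sigma_k$ taken by $m_k$. The map $m$ is a submersion at $\bx_\infty$. In local coordinates $f$ is thus a telescoping sum of functions, each vanishing on one of the sets $m_k=\mu_k$. This proves the claim.

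It follows that $D$ is a locally finite sum of distributions on the fibers $m^{-1}(\mu)$ with $\mu\in\Sigma$. By Lemma \ref{lem-sec} each fiber is isomorphic to $H(\A^T)$. By equivariance the distribution on it is a multiple of $O_\mu$. Compactly supported functions are dense in $\Sch^T$, so $c\neq0$ by Proposition \ref{prop-nonzero}.
\end{proof}

The polynomials $P_\mu$ with $\mu\in\Sigma$ are rational and bounded at $T$. So they form a closed discrete set of polynomials over $\A^T$. Let $P$ be one of them, and let $\beta$ be a smooth compactly supported function that equals $1$ at $P$ and $0$ at the others. Put
$$
D_P(f)=D(\beta(P_\bx)f).
$$
Then $D_P$ has the invariance property of Proposition \ref{prop-geom}. Let $\zeta$ be a smooth compactly supported function of $(u_\infty,w_\infty)$ that equals $1$ near the origin, and put $\zeta_R=\zeta(\cdot/R)$. By continuity
\begin{align}\label{DP}
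D_P(f)=\lim_{R\to\infty}\sum_{P_\mu=P}c(\mu)O_\mu(\zeta_Rf)\qquad(f\in\Sch^T).
\end{align}
In particular $D_P(f)$ depends only on the restriction of $f$ to the locus $P_\bx=P$.

\subsection{The coefficients}\label{ssec-coef}

We next show that $c$ is continuous for the topology of $F_T$. For $\bx\in\XX^\reg(F)$ write $c(\bx)=c(m(\bx))$.

\begin{lem}\label{lem-moves}
After shrinking $\mathfrak a$, there is a neighborhood $\mathcal U$ of $1$ in the space of polynomials of degree less than $d$ over $F_T$ with the following property. Let $\bx=(A,B,u,w)\in\XX^\reg(F)$ satisfy $c(\bx)\neq0$. Let $a\in F\cap\mathfrak a$ and $p\in F[z]\cap\mathcal U$. Then the points
$$
(A+auw,B,u,w),\qquad(A,B+auw,u,w),\qquad(A,B,p(Y)u,wp(X))
$$
are regular, and $c$ takes the value $c(\bx)$ at each of them.
\end{lem}

\begin{proof}
Let $\sigma$ be one of the three maps. It commutes with $H$, and it is defined and invertible at $\bx$ because $\mu=m(\bx)$ lies in the compact set $\Omega_T$. It multiplies $\Delta_1$ and $\Delta_2$ by the same factor, namely
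$$
(1+a\mu_0)^{1-d},\qquad 1,\qquad \det p(X)
$$
in the three cases. To see this in the second case, note that the vectors $wX^i$ and $Y^ju$ undergo unipotent triangular substitutions. In the first case the same is true of $wX^{-i}$ and $Y^{-j}u$, while $\det X$ is divided by $1+a\mu_0$.

The factor lies in $F^\times$ and is close to $1$ at $T$. Since $\chi_1\chi_2=\omega$ is trivial on $F^\times$, it does not change the function \eqref{weight} on $\A^T$-points. Writing $\mu'=m(\sigma\bx)$, we obtain
\begin{align}\label{orb-move}
O_\mu(f\circ\sigma)=O_{\mu'}(f).
\end{align}

Consider the first map; the second is handled in the same way. Choose a finite set $S'$ containing $T$ and the archimedean and ramified places. We take it so large that outside $S'$ the element $a$ is integral, $1+a\mu_0$ is a unit, and $\mu,\mu'$ are integral points of $\BB$. Let $f$ and $f'$ both equal $\one_{\XX(\OO_v)}$ at each $v\notin S'$. On $S'-T$ let $f$ be supported very near $\bx$, with $O_\mu(f)\neq0$, and let $f'=f\circ\sigma^{-1}$ there. By Proposition \ref{prop-geom} and the computation just made,
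$$
D(f)=c(\mu)O_\mu(f),\qquad D(f')=c(\mu')O_\mu(f).
$$
Let $\bx'$ be a point at which $f_T\otimes f$ is evaluated in $I^+$ and is nonzero. By \eqref{rational}, $m_0(\bx')$ is rational. It is bounded at the finite places and very near $\mu_0$ at infinity, so it equals $\mu_0$. Hence $\sigma\bx'$ is again integral outside $S'$. For small $\mathfrak a$ the map $\sigma$ fixes $f_T$, so
$$
(f_T\otimes f')(\sigma\bx')=(f_T\otimes f)(\bx').
$$
The same argument applies to $\sigma^{-1}$. Since $N$ fixes $e$ and $e'$, the effect of $\sigma$ is simply to replace $\gamma_1$ by $\gamma_1+aee'$. Thus the integrands of $D(f)$ and $D(f')$ agree, and $c(\mu)=c(\mu')$.

For the third map, let $P=P_\bx$ and $L=F[z]/(P)$, and regard $p$ as an element of $L^\times$. Fix a nonzero $a_2\in F\cap\mathfrak a$ and put $a_1=(p-1)/a_2$. In $\SL_2(L)$ we have
$$
\left(\begin{smallmatrix}p&\\&p^{-1}\end{smallmatrix}\right)=n^-(-a_2/p)\,n^+(a_1)\,n^-(a_2)\,n^+(-a_1/p).
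$$
Expand the upper entries in the basis $t^k$ and the lower entries in the basis $t^{-k}$, where $0\leq k<d$. If $\mathcal U$ is small, all coefficients lie in $\mathfrak a$, uniformly for $\mu\in\Omega_T$. By \eqref{loop}, a product of operators that preserve $D_P$ therefore acts on the locus $P_\bx=P$ as $\rho_L(\mathrm{diag}(p,p^{-1}))$. This operator is $f\mapsto f\circ\sigma$, because the norm of $p$ has absolute value $1$ on $\A^T$. Now \eqref{DP} and \eqref{orb-move} give $c(\mu)=c(\mu')$.
\end{proof}

\begin{prop}\label{prop-const}
If $c(\mu)\neq0$, then $c(\mu')=c(\mu)$ for all $\mu'\in\BB(F)$ sufficiently close to $\mu$ in $\BB(F_T)$.
\end{prop}

\begin{proof}
Write $\iota(\mu)=(A_0,B_0,e,e^t)$. The matrices $A_0,B_0$ are symmetric, and $e$ is cyclic for $B_0A_0^{-1}$. So we can choose a neighborhood $\mathcal V$ of $(A_0,B_0)$ among symmetric pairs over $F_T$, and a neighborhood $\mathcal V'$ of $e$, with the following property. For $(A,B)\in\mathcal V$ and $u,u'\in\mathcal V'$ one has $u'=p(Y)u$ for some $p\in\mathcal U$. Since $X=Y^t$, the third move of Lemma \ref{lem-moves} then carries $(A,B,u,u^t)$ to $(A,B,u',u'^t)$.

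Choose rational vectors $u_j\in\mathcal V'$ such that the matrices $u_ju_j^t$ form a basis of the symmetric matrices. If $\mu'$ is close enough to $\mu$, then
$$
\iota(\mu')=\Big(A_0+\sum_ja_ju_ju_j^t,\ B_0+\sum_ja_j'u_ju_j^t,\ e,\ e^t\Big)
$$
with $a_j,a_j'\in F\cap\mathfrak a$ and with all partial sums in $\mathcal V$. For each $j$ in turn, change the vector to $u_j$ and apply the first two moves with $a_j$ and $a_j'$. At the end change the vector back to $e$. No step changes $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-conv}}

Choose $\mu$ with $c(\mu)\neq0$. By \eqref{local-alg} and \eqref{moments}, its image in $\BB(F_T)$ has the form $(\tr\alpha t^k)_k$ with $t,\alpha\in E_T^\times$. By weak approximation and Proposition \ref{prop-const} we may change $\mu$ so that $t$ and $\alpha$ lie in $E^\times$, keeping $c(\mu)\neq0$. The characteristic polynomial $P$ of $t$ is separable, so $E=F[z]/(P)$.

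Fix this $t$, and for $\alpha\in E^\times$ put $\mu(\alpha)=(\tr_{E/F}\alpha t^k)_k$ and $c(\alpha)=c(\mu(\alpha))$. This function is nonzero and is supported in a compact subset of $E_T^\times$. By Lemma \ref{lem-moves} there is a compact open subgroup $U\leq E_T^\times$ such that $c(p^2\alpha)=c(\alpha)$ for $p\in E^\times\cap U$. Every element of the open subgroup $U^2$ is a limit of such squares. By Proposition \ref{prop-const}, the function $c$ is therefore invariant under $E^\times\cap U^2$. In particular it is bounded.

Write $\A_E^T=E\otimes_F\A^T$ and $\N=\N_{E/F}$. Let $\Pi^T$ be the principal series representation of $\GL_2(\A_E^T)$ attached to $\chi_1\circ\N$ and $\chi_2\circ\N$. It is irreducible because of the bound on the exponents, and it lifts $\pi$ at every $v\notin T$. By \cite[\S\S1, 3, 5, 6]{JL} there is a map $\Phi\mapsto W_\Phi$ from the Schwartz space of $(\A_E^T)^2$ to the Whittaker model of $\Pi^T$. It intertwines $\rho_E$ with right translation, and
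$$
W_\Phi\left(\begin{smallmatrix}\alpha&\\&1\end{smallmatrix}\right)=\chi_1(\N\alpha)|\N\alpha|^{1/2}\int_{(\A_E^T)^\times}\Phi(a^{-1},a\alpha)\,\chi_1\chi_2^{-1}(\N a)\,d^\times a.
$$
Its image $\mathcal W$ is stable under $\GL_2(\A_E^T)$ and contains the vectors that are finite under a maximal compact subgroup.

These values are orbital integrals. Fix a rational pair $(A_0,B_0)$ with polynomial $P$, and use the coordinates of \eqref{moments}. The pairs over $\A^T$ with polynomial $P$ form a single $H(\A^T)$-orbit. The stabilizer of $(A_0,B_0)$ is $(\A_E^T)^\times$. It acts by $(u,w)\mapsto(a^{-1}u,aw)$, and $\chi$ restricts on it to $\chi_1\chi_2^{-1}\circ\N$. Choose $\beta\in C_c^\infty(H(\A^T))$ with integral $1$, and put
$$
f_\Phi((A_0,B_0,u,w)h)=\int_{(\A_E^T)^\times}\beta(ah)\chi(ah)^{-1}\Phi(au,a^{-1}w)\,d^\times a.
$$
This is a well defined function on the locus $P_\bx=P$. Extend it to an element of $\Sch^T$.

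The point $(A_0,B_0,1,\alpha)$ has invariants $\mu(\alpha)$. At this point $\Delta_1$ is a constant times $\N\alpha$, and $\Delta_2$ is constant. By \eqref{weight}, $O_{\mu(\alpha)}(f_\Phi)$ is thus a fixed nonzero constant times $W_\Phi(\mathrm{diag}(\alpha,1))$.

For $W\in\mathcal W$ and $g\in\GL_2(\A_E^T)$ put
$$
\varphi_W(g)=\sum_{\alpha\in E^\times}c(\alpha)W\left(\left(\begin{smallmatrix}\alpha&\\&1\end{smallmatrix}\right)g\right).
$$
Since $c$ is bounded and compactly supported at $T$, the usual estimates for Whittaker functions show that the series and its derivatives converge absolutely and have moderate growth. The same estimates apply with $\Phi,\chi_1,\chi_2$ replaced by their absolute values. So by dominated convergence in \eqref{DP}, $\varphi_{W_\Phi}(1)$ is a fixed nonzero constant times $D_P(f_\Phi)$.

By \eqref{loop} and the invariance of $D_P$, the functional $W\mapsto\varphi_W(1)$ is invariant under $n^\pm(a)$ for all $a\in E$ that are small at $T$. It is invariant under rational diagonal matrices close to $1$ at $T$, by the invariance of $c$ and the automorphy of $\omega$. Let $K_T$ be a small principal congruence subgroup of $\GL_2(E_T)$. The Iwahori factorization of an element of $\GL_2(E)\cap K_T$ has rational factors. Hence every $\varphi_W$ is left invariant under $\GL_2(E)\cap K_T$.

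Weak approximation gives $\GL_2(\A_E)=\GL_2(E)(K_T\times\GL_2(\A_E^T))$. So $\varphi_W$ extends uniquely to a right $K_T$-invariant function on $\GL_2(E)\backslash\GL_2(\A_E)$. The extension has moderate growth, because the $T$-components of a Siegel set lie in finitely many cosets $\gamma K_T$ with $\gamma\in\GL_2(E)$. The map $W\mapsto\varphi_W$ is nonzero since $c\neq0$. It therefore embeds $\Pi^T$ in the space of automorphic forms.

Any irreducible subquotient of the representation generated by the image is automorphic and agrees with $\Pi^T$ outside $T$. By \cite{L1} it is a constituent of a representation induced from cuspidal data. The local components of $\Pi^T$ are irreducible principal series, so the isobaric representation attached to these data also agrees with $\Pi^T$ outside $T$.

Finally, the places $v_{ij}$ can be chosen to avoid any given $v\notin S$. By strong multiplicity one for isobaric representations \cite{JS}, the representation obtained does not depend on this choice. Thus it lifts $\pi$ at every $v\notin S$. \qed

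\subsection{Proof of Theorem \ref{thm-main}}\label{ssec-proof}

We may assume that $\pi$ is unitary. Call a place \textbf{good} if $\pi_v$ is not square integrable.

Suppose first that every archimedean place is good. Let $S$ be a nonempty finite set of finite places containing all places that are not good. Let $b$ exceed the slopes of $\phi(\pi_v)$ for $v\in S$. By $\mathrm{T}(d)$, the function $L(s,\pi\times\Pi_1\times\Pi_2)$ is the product of the Rankin--Selberg $L$-functions $L(s,\Pi'\times\Pi_2)$, where $\Pi'$ runs over the cuspidal summands of $\pi\boxtimes\Pi_1$. Each of these is nice unless $\Pi'$ is a twist of $\Pi_2^\vee$ by a power of $|\det|$; see \cite{C,GS}. In that case $\phi(\pi_v)\otimes\phi(\Pi_{1v})\otimes\phi(\Pi_{2v})$ has slope zero at $v\in S$, which is impossible for an $(S,b)$-ramified pair. So Theorem \ref{thm-conv} applies. Varying $S$ and using strong multiplicity one, we obtain a lift at every good place.

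In general, consider the quadratic extensions $F'/F$, not contained in $E$, that are complex above the real places that are not good and for which $\pi_{F'}$ is cuspidal. Infinitely many of them split at any given finite set of good places. By the first case, for each of them $\pi_{F'}$ has an isobaric lift to $EF'$ that is correct above all good places. By strong multiplicity one this lift is $\Gal(EF'/E)$-invariant. By \cite{L2} it descends to $E$, in finitely many ways.

Fix one such field $F_1$, and let $F_2$ be another with $EF_2\neq EF_1$. Let $\pi_1,\pi_2$ be the lifts to $EF_1,EF_2$, and let $\eta$ be the character of $EF_2/E$. We claim that $\pi_1$ and $\pi_2$ have a common descent. Let $\Sigma$ be a descent of $\pi_2$. Then $\Sigma_{EF_1}$ and $\pi_1$ have the same base change to $EF_1F_2$, so their cuspidal summands agree up to twists by $\eta$. If $\Sigma$ and $\Sigma_{EF_1}$ have the same number of summands, we twist the summands of $\Sigma$ accordingly. Otherwise $\Sigma_{EF_1}=\xi\boxplus\xi'$ for distinct conjugate characters $\xi,\xi'$, and $\pi_1=\xi\eta^i\boxplus\xi'\eta^j$. The Galois invariance of $\pi_1$ forces $i\equiv j\pmod 2$, and we replace $\Sigma$ by $\Sigma\otimes\eta^i$. This proves the claim.

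A common descent lifts $\pi$ at every good place that splits in $F_2$. Suppose that each of the finitely many descents of $\pi_1$ failed to lift $\pi$ at some good place. Choosing $F_2$ split at all of these places would contradict the claim. Hence one of the descents of $\pi_1$ is the required representation $\pi_E$. \qed

\end{document}
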